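\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hN}{\widehat{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The exact Hausdorff measure of the limit set]{Branching random walks on hyperbolic groups: the exact Hausdorff measure of the limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

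\begin{abstract}
We study the set of boundary points at which a transient, symmetric, finite-range branching random walk on a non-elementary hyperbolic group accumulates. Its Hausdorff dimension $\delta$ is known. We determine its Hausdorff measure, up to constant factors, for every gauge $r^\delta\psi(\log(1/r))$ with $\psi$ nondecreasing and doubling. The answer is an explicit test on the offspring law. It needs no moment beyond the mean and includes the critical case. In particular, the $\delta$-dimensional measure always vanishes, and $r^\delta\log\log(1/r)$ is an exact gauge if and only if the offspring law has an exponential moment.
\end{abstract}

\maketitle

\section{Introduction}

A branching random walk on a non-amenable group can survive for ever and still vacate every finite set. This happens precisely when the mean offspring number $m$ satisfies $1<m\le1/\rho$, where $\rho$ is the spectral radius of the underlying walk \cite{BP,GM}. If the group is hyperbolic, the population then accumulates on a random compact subset $\Lambda$ of the boundary, called the \emph{limit set}. The size of $\Lambda$ is a basic measure of how strongly the process survives.

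The Hausdorff dimension of $\Lambda$ has been studied for thirty years. It was found by Liggett \cite{Lig} and Hueter and Lalley \cite{HL} on regular trees, and by Lalley and Sellke \cite{LS} and Karpelevich, Pechersky and Suhov \cite{KPS} for branching Brownian motion in hyperbolic space; see \cite{CGM} for free products. On a general hyperbolic group, the dimension $\delta$ is proportional to the growth rate of the Green function. This is due to Sidoravicius, Wang and Xiang \cite{SWX} for $m<1/\rho$, and to Dussaule, Wang and Yang \cite{DWY}, who completed the argument and settled the critical case $m=1/\rho$. On free groups, there is also a multifractal analysis \cite{LMW}.

These results do not tell whether $\Lambda$ has positive or finite measure in its dimension, nor which gauge function measures it correctly. To our knowledge, this is open even on free groups. For the boundary of a Galton--Watson tree, the corresponding problem has a long history \cite{Haw,GMW,Liu,Wat,Duq}. The solutions use the independence of disjoint subtrees. That independence is missing here, because disjoint parts of the boundary are fed by the same families, and a line of descent may turn back and leave in another direction.

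In this paper, we solve the problem on all non-elementary hyperbolic groups, for all offspring laws with $1<m\le1/\rho$. We show that one series, which involves only the offspring law and the gauge, decides whether the Hausdorff measure of $\Lambda$ is zero, positive and finite, or infinite. Two features may be unexpected. First, the test takes the same form at criticality as below it. Second, all offspring laws with an exponential moment, even bounded ones, have the exact gauge $r^\delta\log\log(1/r)$, whereas Galton--Watson trees with bounded offspring require a smaller power of the iterated logarithm \cite{GMW,Liu}. The reason is that an ancestral line can return to a vertex many times.

Section~\ref{sec:prelim} introduces the model and the Green function estimates. The test is stated in Section~\ref{sec:test}, together with its consequences. In Section~\ref{sec:martingale}, we construct a random measure on $\Lambda$ and obtain the lower bound. In Section~\ref{sec:spine}, a size-biased tree is used to show that few boundary points avoid the balls of large mass. This leads to the upper bound in Section~\ref{sec:upper}.

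\section{Preliminaries}\label{sec:prelim}

\subsection{The group and its boundary}
Let $\Gamma$ be a non-elementary hyperbolic group with identity $o$, word metric $d$ and Gromov boundary $\partial\Gamma$; see \cite{GH} for background. We write $|x|=d(o,x)$ and $S_n=\{x:|x|=n\}$. The Gromov product is
\[
(x|y)_v=\tfrac12\big(d(x,v)+d(y,v)-d(x,y)\big),\qquad (x|y)=(x|y)_o .
\]
It differs by a bounded amount from the distance between $v$ and any geodesic from $x$ to $y$, and it satisfies
\begin{equation}\label{eq:base}
(x|y)_v=|v|+(x|y)-(x|v)-(y|v).
\end{equation}
The product $(\cdot|\cdot)$ extends to the compact space $\Gamma\cup\partial\Gamma$, in which $w_i\to\xi\in\partial\Gamma$ means that $(w_i|\xi)\to\infty$. There is an integer $\eta\ge1$ such that
\begin{equation}\label{eq:hyp}
(x|y)\ge\min\{(x|z),(z|y)\}-\eta,\qquad x,y,z\in\Gamma\cup\partial\Gamma .
\end{equation}
In particular, if $x\in\Gamma$ and $w_i\to\xi$, then $|(x|w_i)-(x|\xi)|\le\eta$ for large $i$. We fix a visual metric on $\partial\Gamma$, that is, a metric comparable to $e^{-a(\xi|\xi')}$ for some $a>0$.

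For each $y\ne o$, choose a neighbour closer to $o$ and call it the \emph{predecessor} of $y$. This singles out a geodesic $o=y_0,y_1,\dots,y_{|y|}=y$, and \eqref{eq:hyp} gives
\begin{equation}\label{eq:geod}
(z|y_k)\ge\min\{(z|y),k\}-\eta,\qquad k\le|y| .
\end{equation}
By a diagonal argument, every $\xi\in\partial\Gamma$ has a ray $(\xi_k)_{k\ge0}$ such that $\xi_k\in S_k$ is the predecessor of $\xi_{k+1}$ and $(\xi_k|\xi)\ge k-\eta$. We fix one such ray for each $\xi$.

\subsection{The process and its limit set}
Let $p$ be a symmetric probability measure on $\Gamma$ whose support is finite and generates $\Gamma$. Put $L=\max\{|g|:p(g)>0\}$ and $p(x,y)=p(x^{-1}y)$. Let $P$ be the transition operator, $p_n$ the $n$-step transition probabilities, and $\rho<1$ the spectral radius. Let $N$ be a random variable with values in $\{0,1,2,\dots\}$. Our only standing assumption on $N$ is
\[
1<m:=\E[N]\le1/\rho .
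\]
We denote by $\hN$ its size-biased version, so that $\PP(\hN=k)=k\,\PP(N=k)/m$.

Under $\PP_z$, the process starts with one individual at $z$; we write $\PP=\PP_o$. An individual at $x$ has a number of children distributed as $N$, and these are placed independently according to $p(x,\cdot)$. Different individuals reproduce independently. Let $\T_n$ be the $n$th generation, $X_u$ the position of the individual $u$, and $\mathcal F_n$ the $\sigma$-field of the process up to generation $n$. The \emph{range} $\RR$ is the set of all positions ever occupied, and the \emph{limit set} is
\[
\Lambda=\overline{\RR}\cap\partial\Gamma .
\]
Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on the group, its metrics, $p$ and the law of $N$.

\subsection{The Green function}
Give a path $\boldsymbol z=(z_0,\dots,z_k)$ the weight $\wt(\boldsymbol z)=m^k\prod_{i<k}p(z_i,z_{i+1})$. The total weight of the paths from $x$ to $y$ is
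\[
G(x,y)=\sum_{n\ge0}m^np_n(x,y),
\]
which is also the $\PP_x$-expected number of individuals at $y$. We abbreviate $G(x)=G(o,x)$. The function $G$ is symmetric and, since $\Gamma$ is non-amenable, finite even for $m=1/\rho$; see \cite[Sec.~2.1]{Gou}. Hence $\Lambda\neq\varnothing$ almost surely on survival.

Concatenation of paths gives
\begin{equation}\label{eq:harnack}
G(x,v)G(v,y)\le G(o)G(x,y)\qquad\text{and}\qquad G(x,y)\le C^{d(y,y')}G(x,y').
\end{equation}
The second bound is Harnack's inequality. It holds in the same way for nonnegative solutions of $mPf=f$. The following results of Gou\"ezel are the only deep input to our proofs.

\begin{proposition}[{\cite[Thm.~2.3 and Lems.~2.4--2.6]{Gou}}]\label{prop:gou}\leavevmode
\begin{itemize}
\item[(G1)] (Ancona's inequality) For each $b$, there is $C_b$ such that $G(x,y)\le C_b\,G(x,v)G(v,y)$ whenever $(x|y)_v\le b$.
\item[(G2)] There is an integer $K$ such that, for all $x,y\in\Gamma$, some $g$ with $|g|\le K$ satisfies $|xgy|\ge|x|+|y|$.
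\item[(G3)] $\sum_{x\in S_n}G(x)^2\le C$ for all $n$.
\item[(G4)] There is $\varepsilon_0>0$ such that the following holds for all large $r$. If $v$ lies on a geodesic from $x$ to $y$, at distance at least $r$ from both, then the paths from $x$ to $y$ that avoid the ball of radius $r$ around $v$ have total weight at most $2^{-\exp(\varepsilon_0r)}$.
\end{itemize}
\end{proposition}

We need four consequences. The first is from \cite[Sec.~3]{SWX} and the second goes back to \cite{GL}; we recall the short arguments. The last one uses projections onto geodesics, which also serve in \cite{Lai} to estimate sums of Green functions at $m=1/\rho$.

\begin{lemma}\label{lem:green}
There are $\omega,\beta_0,\beta>0$ such that, for all $n,r\ge0$ and $x,z,w\in\Gamma$,
\begin{itemize}
\item[(a)] $c\,e^{\omega n}\le\sum_{y\in S_n}G(y)\le Ce^{\omega n}$;
\item[(b)] $G(x)\le Ce^{-\beta_0|x|}$;
\item[(c)] $\sum_{y\in S_n}G(z,y)\le Ce^{\omega n}e^{-2\beta|z|}$;
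\item[(d)] $\sum_{v:\,d(v,x)\le r}G(z,v)G(v,w)\le C(1+r)^2G(z,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $H_n$ denote the sum. By (G1), $H_{n+k}\le CH_nH_k$. Conversely, given $x\in S_n$ and $y\in S_k$, take $w=xgy$ from (G2). Then $n+k\le|w|\le n+k+K$ and $G(w)\ge c\,G(x)G(y)$. Moreover $(x|w)\ge n-K$, so $x$ is within bounded distance of $w_n$, and each $w$ comes from boundedly many pairs. Since $H_{j+1}\le CH_j$, we get $H_nH_k\le CH_{n+k}$. Fekete's lemma now gives (a). The walk visits every annulus of width $L$, so $H_n+\dots+H_{n+L}\ge m^{n/L}$, and therefore $\omega>0$.

(b) The loops at $o$ that visit $x$ have total weight $G(x)^2/G(o)$ and length at least $2|x|/L$. As $G(o)<\infty$, it follows that $g_n:=\max_{S_n}G\to0$. Together with $g_{n+k}\le Cg_ng_k$, this yields exponential decay.

(c) For $y\in S_n$, put $j=\lfloor(z|y)\rfloor$. By \eqref{eq:base} and \eqref{eq:geod}, $(z|y)_{z_j}\le\eta+1$ and $d(z_j,y)\le n-j+2\eta$. By (G1), (a) and (b), the sum is thus at most $C\sum_{j\le|z|}e^{-\beta_0(|z|-j)}e^{\omega(n-j)}$. We may take $\beta=\min\{\beta_0,\omega\}/4$.

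(d) We may assume $z=o$. Given $v$, put $j=\lfloor(v|w)\rfloor$. As in (c), $(v|w)_{w_j}\le\eta+1$ and $(o|v)_{w_j}\le\eta$. Hence (G1) and \eqref{eq:harnack} give
\[
G(v)G(v,w)\le C\,G(w_j)\,G(w_j,v)^2\,G(w_j,w)\le C\,G(w)\,G(w_j,v)^2 .
\]
As $v$ runs through a ball of radius $r$, the index $j$ takes at most $2r+2$ values. For fixed $j$, the distance $d(w_j,v)$ takes at most $2r+1$ values. The claim follows from (G3).
\end{proof}

We set $\delta=\omega/a$. This is the Hausdorff dimension of $\Lambda$ found in \cite{SWX,DWY}, although we shall not use this fact.

\section{An integral test}\label{sec:test}

A \emph{gauge} is a nondecreasing function $\varphi$ with $\varphi(0)=0$. Let $\HH^\varphi_r(A)$ be the infimum of $\sum_i\varphi(\diam U_i)$ over the countable covers of $A$ by sets of diameter at most $r$. We call this sum the \emph{cost} of the cover. The Hausdorff measure is $\HH^\varphi=\lim_{r\to0}\HH^\varphi_r$. We say that $\varphi$ is \emph{admissible} if
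\begin{equation}\label{eq:gauge}
\varphi(e^{-as})=e^{-\omega s}\psi(s)\qquad\text{for all large }s,
\end{equation}
where $\psi:(0,\infty)\to(0,\infty)$ is nondecreasing and, for some $D\geq 1$, satisfies $\psi(2s)\le D\psi(s)$ for all $s$. In other words, $\varphi(r)=r^\delta\psi(a^{-1}\log(1/r))$ for small $r$.

The offspring law enters through one function.

\begin{definition}
For $t>0$, let $\Theta(t)$ be the unique solution of
\begin{equation}\label{eq:theta}
\E\big[\exp\big(\Theta(t)\min\{\hN/t,1\}\big)\big]=2 .
\end{equation}
For an admissible gauge, put
\[
\kappa_\varphi=\inf\Big\{\kappa>0:\ \sum_{n\ge1}e^{-\Theta(\kappa\psi(n))}<\infty\Big\}\in[0,\infty],
\]
where $\inf\varnothing=\infty$.
\end{definition}

The function $\Theta$ is positive and nondecreasing, and it tends to infinity by dominated convergence. Since $\hN\ge1$, we also read off from \eqref{eq:theta} that
\begin{equation}\label{eq:thetabounds}
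\Theta(t)\le t\log2\quad(t\ge1)\qquad\text{and}\qquad\PP(\hN\ge t)\le2e^{-\Theta(t)}\quad(t>0).
\end{equation}

\begin{theorem}\label{thm:main}
Let $1<m\le1/\rho$. There are a finite random measure $M$ on $\partial\Gamma$ and a constant $C$ such that, for every admissible gauge $\varphi$, the following holds almost surely.
\begin{itemize}
\item[(i)] If $\kappa_\varphi=\infty$, then $\HH^\varphi(\Lambda)=0$.
\item[(ii)] If $0<\kappa_\varphi<\infty$, then $\supp M=\Lambda$ and, for all Borel sets $A\subset\partial\Gamma$,
\[
\frac{M(A)}{C\kappa_\varphi}\le\HH^\varphi(\Lambda\cap A)\le\frac{C\,M(A)}{\kappa_\varphi}.
\]
In particular, $0<\HH^\varphi(\Lambda\cap U)<\infty$ for every open set $U$ that meets $\Lambda$.
\item[(iii)] If $\kappa_\varphi=0$, then $\HH^\varphi(\Lambda\cap U)=\infty$ for every open set $U$ that meets $\Lambda$.
\end{itemize}
\end{theorem}

\begin{remark}
The closest earlier result of this form is Watanabe's \cite{Wat} for the boundary of a Galton--Watson tree. It does not apply to $\Lambda$, for the reason given in the introduction. It is also phrased in terms of the martingale limit rather than the offspring law, and its zero--infinity criterion concerns the boundary minus an exceptional set. Such a set appears in our proof too. We show that it is null by lowering the covering thresholds in stages (Section~\ref{sec:upper}). The overall plan, which compares $\HH^\varphi$ with a natural measure through upper densities, is the classical one of Rogers and Taylor \cite{RT}.
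\end{remark}

The lower and upper bounds are Propositions~\ref{prop:lower} and~\ref{prop:upper}. Before proving them, we evaluate the test in the main cases.

\begin{corollary}\label{cor:main}
For $0<\gamma\le1$, let $\varphi_\gamma(r)=r^\delta(\log\log(1/r))^{1/\gamma}$ for small $r$. Each of the following holds almost surely on survival.
\begin{itemize}
\item[(a)] The $\delta$-dimensional Hausdorff measure of $\Lambda$ is zero.
\item[(b)] $\HH^{\varphi_1}(\Lambda)$ is finite. It is positive if and only if $\E[e^{\lambda N}]<\infty$ for some $\lambda>0$.
\item[(c)] Let $\gamma<1$. Then $\HH^{\varphi_\gamma}(\Lambda)$ is positive if and only if $\E[e^{\lambda N^\gamma}]<\infty$ for some $\lambda>0$, and finite if and only if $\E[e^{\lambda N^\gamma}]=\infty$ for some $\lambda>0$.
\item[(d)] Suppose that $\PP(N>t)\asymp t^{-1-\alpha}$ with $\alpha>0$, and let $\varphi$ be admissible. Then $\HH^\varphi(\Lambda)$ is zero if $\sum_n\psi(n)^{-\alpha}=\infty$, and infinite otherwise.
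\end{itemize}
\end{corollary}

\begin{proof}
For constant $\psi$, the series always diverges, which gives (a).

Next, put $\vartheta=\liminf_{t\to\infty}\Theta(t)/t^\gamma$. For $\varphi_\gamma$, we have $\psi(n)^\gamma\sim\log n$. The series therefore converges if $\kappa^\gamma\vartheta>1$. It diverges if $\kappa^\gamma\vartheta<1$, because $\exp((1+o(1))(t/\kappa)^\gamma)$ of its terms are at least $e^{-\Theta(t)}$. Thus $\kappa_{\varphi_\gamma}=\vartheta^{-1/\gamma}$.

By \eqref{eq:thetabounds}, $\E[e^{\lambda N^\gamma}]<\infty$ for all $\lambda<\vartheta$, and $\vartheta\le\log2$ if $\gamma=1$. In the other direction, we use
\[
t^\gamma\min\{\hN/t,1\}\le\hN^\gamma .
\]
If $\E[e^{\lambda N^\gamma}]<\infty$ for some $\lambda>0$, then $\E[e^{\lambda'\hN^\gamma}]\le2$ for some $\lambda'>0$, so $\vartheta\ge\lambda'$. If $\gamma<1$, the left-hand side of the display tends to zero as $t\to\infty$. Dominated convergence then gives $\vartheta\ge\lambda$ whenever $\E[e^{\lambda\hN^\gamma}]<\infty$. This proves (b) and (c).

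In (d), we have $\PP(\hN>t)\asymp t^{-\alpha}$, and it suffices to show that $e^{-\Theta(t)}\asymp t^{-\alpha}$. The lower bound follows from \eqref{eq:thetabounds}. For the upper bound, put $\theta=\alpha\log t-b$ and write
\[
\E\big[e^{\theta\min\{\hN/t,1\}}\big]-1=\int_0^1\theta e^{\theta s}\,\PP(\hN>ts)\,\mathrm ds .
\]
The intervals $[0,t^{-1/4}]$ and $[t^{-1/4},1/2]$ contribute $o(1)$ as $t\to\infty$, and $[1/2,1]$ contributes at most $Ce^{-b}$. For a large constant $b$, we conclude that $\Theta(t)\ge\theta$ for all large $t$.
\end{proof}

\section{The boundary martingale and the lower bound}\label{sec:martingale}

\subsection{The measure $M$}
Consider the measures
\[
\nu^{(n)}_z=e^{-\omega n}\sum_{n\le|w|\le n+K}G(z,w)\,\delta_w,\qquad z\in\Gamma,
\]
where $\delta_w$ is the unit mass at $w$. Their total masses are bounded by Lemma~\ref{lem:green}(c). We fix a subsequence along which they converge weakly on $\Gamma\cup\partial\Gamma$ for every $z$. The limits $\nu_z$ are carried by $\partial\Gamma$, and they satisfy $\nu_z=m\sum_{z'}p(z,z')\nu_{z'}$. Hence
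\[
M_n=\sum_{u\in\T_n}\nu_{X_u}
\]
is a measure-valued martingale. Testing it against a countable dense family of nonnegative continuous functions shows that it converges weakly, almost surely. We call the limit $M$. If $M^u$ denotes the corresponding limit for the subtree rooted at $u$, then $M=\sum_{u\in\T_n}M^u$ for every $n$.

\begin{remark}
The family $(\nu_z)$ comes from a construction of Patterson--Sullivan type, and a random measure of this type is used in \cite{DWY} to bound the dimension from below. The boundary martingales of \cite{KW,CH} are different: they are built from the harmonic measure of the walk and describe where a typical individual goes.
\end{remark}

We next attach a ball to each $x\in\Gamma$. The points $w=xgy$ of (G2) satisfy $(x|w)\ge|x|-K$. Letting $|y|\to\infty$, we see that the shadow
\[
\mathrm{Sh}(x)=\{\xi\in\partial\Gamma:(x|\xi)\ge|x|-K-\eta\}
\]
is not empty. Let $B_x$ be a closed ball of radius $D_0e^{-a|x|}$ with centre in $\mathrm{Sh}(x)$. By \eqref{eq:hyp}, the union of the shadows of $x$ and of its predecessor has diameter at most $Ce^{-a|x|}$. We can therefore choose $D_0\ge1$, and then an integer $K_0\ge0$, such that
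\begin{itemize}
\item[(B1)] $B_o=\partial\Gamma$, and $B_y\subset B_{y_k}$ for all $k\le|y|$;
\item[(B2)] $B_x$ contains all points within distance $e^{-a|x|}$ of $\mathrm{Sh}(x)$;
\item[(B3)] $(x|\xi)\ge|x|-K_0$ for all $\xi\in B_x$.
\end{itemize}
Note that $\xi\in\mathrm{Sh}(\xi_k)$ for all $k$. Finally, put $K_1=K_0+2\eta$ and
\[
O_x=\{z\in\Gamma:(z|x)<|x|-K_1\},\qquad f_x(z)=e^{\omega|x|}\nu_z(B_x).
\]
Then $mPf_x=f_x$.

\begin{lemma}\label{lem:f}
For all $x,z\in\Gamma$ and $r\ge0$,
\begin{itemize}
\item[(a)] $f_x(z)\le Ce^{-2\beta d(z,x)}$, and $f_x(z)\ge c$ if $d(z,x)\le L$;
\item[(b)] $f_x(z)\le C\,G(z,x)$ if $d(z,O_x)\le L$ or $z=o$;
\item[(c)] $\sum_{v:\,d(v,x)\le r}G(z,v)f_x(v)\le C(1+r)^2f_x(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=\{w\in\Gamma:(x|w)\ge|x|-K_0-\eta\}$. By (B3), the closure of $\Gamma\setminus V$ does not meet $B_x$. The portmanteau theorem thus gives $\nu_z(B_x)\le\sup_n\nu_z^{(n)}(V)$. The atoms $w\in V$ of $\nu_z^{(n)}$ satisfy $|d(x,w)-(n-|x|)|\le C$. So the upper bound in (a) follows from Lemma~\ref{lem:green}(c), translated to the base point $x$.

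For the lower bound, apply (G2) to $x$ and each $y\in S_{n-|x|}$. The points $w=xgy$ are atoms of $\nu^{(n)}_x$ with $(x|w)\ge|x|-K$ and $G(x,w)\ge c\,G(y)$. Each of them arises from boundedly many $y$. By Lemma~\ref{lem:green}(a), they carry mass at least $c\,e^{-\omega|x|}$. As $n\to\infty$, such points accumulate only in $B_x$. Hence $f_x(x)\ge c$, and Harnack's inequality completes (a).

If $z\in O_x$ and $w\in V$, then \eqref{eq:hyp} forces $(z|w)\le(z|x)+\eta$, so $(z|w)_x\le K_1$ by \eqref{eq:base}. Now (G1) and Lemma~\ref{lem:green}(a) give $\nu_z^{(n)}(V)\le Ce^{-\omega|x|}G(z,x)$. This proves (b) on $O_x$, and Harnack's inequality extends it to distance $L$. If $o\notin O_x$, then $|x|\le K_1$, and the bound for $z=o$ follows from (a).

By Lemma~\ref{lem:green}(d), the measure $\sum_{d(v,x)\le r}G(z,v)\nu_v^{(n)}$ is dominated by $C(1+r)^2\nu_z^{(n)}$. This persists in the limit and gives (c).
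\end{proof}

\subsection{The mass of a ball}
The next estimate is uniform in the ball and in the starting point. It is obtained by a truncation of Fuk--Nagaev type, in which the truncation level grows with the distance from $x$. For $t\ge1$, put
\[
\Xi(t)=e^{-\Theta(t)}+\E\big[(1+\log(\hN/t))^2;\ \hN>t\big].
\]

\begin{proposition}[Upper tail]\label{prop:tail}
There is $C_1$ such that, for all $x,z\in\Gamma$, $n\ge0$ and $t\ge1$, the variable $W_n=e^{\omega|x|}M_n(B_x)$ satisfies
\begin{equation}\label{eq:tail}
\E_z[W_n;\ W_n>C_1t]\le C_1f_x(z)\,\Xi(t).
\end{equation}
\end{proposition}

\begin{proof}
Write $f=f_x$ and $\zeta(v)=e^{-\beta d(v,x)}$. By Lemma~\ref{lem:f}(a) and (c), there is $C_0\ge1$ with
\begin{equation}\label{eq:C0}
f\le C_0\zeta^2\qquad\text{and}\qquad\sum_vG(\cdot,v)\zeta(v)f(v)\le C_0f .
\end{equation}
Call an individual at $v$ \emph{large} if it has more than $t/\zeta(v)$ children. We have $W_n=\sum_{u\in\T_n}f(X_u)$. Let $W_n'$ be the part of this sum that comes from individuals with no large strict ancestor.

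An individual at $v$ in a generation before $n$, given that it has $k$ children, contributes on average $kf(v)/m$ to $W_n$. Therefore
\begin{equation}\label{eq:large}
\E_z[W_n-W_n']\le\sum_vG(z,v)f(v)\,\PP\big(\hN\zeta(v)>t\big)\le Cf(z)\,\Xi(t).
\end{equation}
For the last step, we conditioned on $\hN$ and used Lemma~\ref{lem:f}(c) with $r=\beta^{-1}\log(\hN/t)$.

Now let $\varepsilon=1/(9C_0^2)$, $\lambda=\varepsilon\Theta(t)/t$ and $\Phi_n(z)=\E_z[e^{\lambda W_n'}]-1$. We show by induction that
\begin{equation}\label{eq:Phi}
\Phi_n\le3\lambda f .
\end{equation}
By \eqref{eq:thetabounds}, $\lambda f\le1$, so $\Phi_0\le2\lambda f$. Suppose that \eqref{eq:Phi} holds for the indices $0,\dots,n$. Fix $j\le n$ and $z$, and put $s=P\Phi_j(z)$. Conditioning on the first generation gives
\[
\Phi_{j+1}(z)=\E\big[(1+s)^N-1;\ N\zeta(z)\le t\big]\le ms\,\E\big[e^{s\hN};\ \hN\zeta(z)\le t\big].
\]
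Here $ms\le3\lambda f(z)\le3\lambda C_0\zeta(z)^2$. On the event $\{\hN\zeta(z)\le t\}$, we thus have
\[
s\hN\le\alpha\,\Theta(t)\min\{\hN/t,1\},\qquad\text{where }\alpha=3\varepsilon C_0\zeta(z)\le1 .
\]
By convexity and \eqref{eq:theta}, the last expectation is at most $1+\alpha$. Hence
\[
\Phi_{j+1}\le mP\Phi_j+9\varepsilon C_0\lambda\,\zeta f,\qquad j\le n .
\]
Iterating this and using $mPf=f$ and \eqref{eq:C0}, we obtain $\Phi_{n+1}\le2\lambda f+9\varepsilon C_0^2\lambda f=3\lambda f$. This proves \eqref{eq:Phi}.

For $y>0$, we have $y\le e^{-y/2}(e^y-1)$. With $b=2t/\varepsilon$, it follows that
\begin{equation}\label{eq:small}
\E_z[W_n';\ W_n'>b]\le\lambda^{-1}e^{-\lambda b/2}\,\Phi_n(z)\le3f(z)e^{-\Theta(t)} .
\end{equation}
Finally, $W_n\mathbf 1_{\{W_n>2b\}}\le2W_n'\mathbf 1_{\{W_n'>b\}}+2(W_n-W_n')$. So \eqref{eq:large} and \eqref{eq:small} give the claim.
\end{proof}

Consider the condition
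\begin{equation}\label{eq:LL}
\E\big[(\log\hN)^2\big]<\infty,
\end{equation}
under which $\Xi(t)\to0$ as $t\to\infty$. We will see that it holds automatically if $\kappa_\varphi<\infty$.

\begin{proposition}[Non-degeneracy]\label{prop:M}
Assume \eqref{eq:LL}.
\begin{itemize}
\item[(a)] For every $z$ and every Borel set $A$, $M_n(A)\to M(A)$ almost surely and in $L^1(\PP_z)$. Moreover, \eqref{eq:tail} holds with $M$ in place of $M_n$.
\item[(b)] If $d(z,x)\le L$, then $\PP_z\big(M(B_x)\ge c\,e^{-\omega|x|}\big)\ge c$.
\item[(c)] Almost surely, $\supp M=\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:tail} with $x=o$, the total masses of the $M_n$ are uniformly integrable. Hence $\E_z[\int g\,\mathrm dM\,|\,\mathcal F_n]=\int g\,\mathrm dM_n$ for continuous $g$. A monotone class argument extends this to bounded Borel $g$, which gives the convergence. The last assertion follows from Fatou's lemma.

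(b) The variable $W=e^{\omega|x|}M(B_x)$ has mean $f_x(z)\ge c$. Fix $t$ with $C_1\Xi(t)\le1/2$. Then $\E_z[W;W\le C_1t]\ge c/2$, and so $\PP_z(W\ge c/4)\ge c/(4C_1t)$.

(c) Let $U$ belong to a countable base of the topology of $\partial\Gamma$. If $U$ meets $\Lambda$, then infinitely many generations $n$ contain an individual at a vertex $x$ with $B_x\subset U$. For these $n$, (b) gives $\PP(M(U)>0\,|\,\mathcal F_n)\ge c$. By L\'evy's zero--one law, $M(U)>0$ almost surely on $\{\Lambda\cap U\ne\varnothing\}$.

Conversely, let $\xi\notin\Lambda$. Then $(z|\xi)$ is bounded over $z\in\RR$. By \eqref{eq:hyp}, we have $\RR\subset O_y$ for $y=\xi_n$ with $n$ large, and $B_y$ is a neighbourhood of $\xi$. It thus suffices to show, for each fixed $y$, that $M(B_y)=0$ almost surely on $\{\RR\subset O_y\}$. This follows from (a) and
\begin{equation}\label{eq:stay}
\E\sum_{u\in\T_k:\,X_u\in O_y}\nu_{X_u}(B_y)\le C\,\E\sum_{u\in\T_k}G(X_u,y)=C\sum_{j\ge k}m^jp_j(o,y)\underset{k\to\infty}{\longrightarrow}0,
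\end{equation}
where we used Lemma~\ref{lem:f}(b).
\end{proof}

\subsection{The lower bound}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\varphi$ be admissible, and let $\kappa>0$ be such that $\sum_ne^{-\Theta(\kappa\psi(n))}<\infty$. Then \eqref{eq:LL} holds and, almost surely,
\[
M(A)\le C\kappa\,\HH^\varphi(\Lambda\cap A)\qquad\text{for all Borel sets }A .
\]
\end{proposition}

\begin{proof}
Put $t_n=\kappa\psi(n)$; by assumption, $t_n\to\infty$. By \eqref{eq:thetabounds}, the variable $J=\#\{n\ge1:t_n<\hN\}$ is integrable. For $n\le J$, the doubling property gives
\[
\hN/t_n\le\psi(J+1)/\psi(n)\le D^{2+\log_2(J/n)} .
\]
Since $\sum_{n\le J}(1+\log(J/n))^2\le CJ$, the sum $\sum_{n\le J}(1+\log(\hN/t_n))^2$ is integrable. This proves \eqref{eq:LL} and shows that $\Xi(t_n)$ is summable over large $n$.

Let $E_n$ be the union of those balls $B_x$, $x\in S_n$, for which $M(B_x)>C_1t_ne^{-\omega n}$. By Proposition~\ref{prop:M}(a), Lemma~\ref{lem:f}(b) and Lemma~\ref{lem:green}(a), for large $n$,
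\[
\E[M(E_n)]\le C\,\Xi(t_n)\sum_{x\in S_n}e^{-\omega n}G(x)\le C\,\Xi(t_n).
\]
Hence $M(\limsup_nE_n)=0$ almost surely. Given $A$, put $A_j=(\Lambda\cap A)\setminus\bigcup_{n\ge j}E_n$. Since $M$ is carried by $\Lambda$, we have $M(A_j)\uparrow M(A)$.

Let $j$ be large, and let $U$ be a set of diameter $r\in(0,e^{-aj}]$ that contains a point $\xi\in A_j$. Choose $n\ge j$ with $e^{-a(n+1)}<r\le e^{-an}$. Then $U\subset B_{\xi_n}$ by (B2). Since $\xi\notin E_n$,
\[
M(B_{\xi_n})\le C_1\kappa\,\psi(n)e^{-\omega n}\le C\kappa\,\varphi(r).
\]
The same bound shows that $M$ has no atoms in $A_j$. Summing over a cover of $A_j$ gives $M(A_j)\le C\kappa\,\HH^\varphi(A_j)$, and we let $j\to\infty$.
\end{proof}

\section{The size-biased tree along a bridge}\label{sec:spine}

For the upper bound, we want to cover $\Lambda$ by balls of large mass. In this section, we bound the probability that a geodesic meets no such ball.

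We use the size-biased tree of Lyons, Pemantle and Peres \cite{LPP}; see \cite{KLPP} and \cite[Sec.~5]{BCMW} for its multitype form and the link with Doob's transform. Given a path $\boldsymbol z=(z_0,\dots,z_k)$, take independent copies $\hN_0,\dots,\hN_{k-1}$ of $\hN$. At each time $i<k$, attach $\hN_i-1$ independent branching random walks, called \emph{bushes}, whose starting points are independent with law $p(z_i,\cdot)$. In the original process, the bushes of $u\in\T_k$ are the subtrees rooted at the siblings of $u$ and of its ancestors. The many-to-one formula states that, for nonnegative measurable $F$,
\begin{equation}\label{eq:m21}
\E\sum_{u\in\T_k}F(\text{path of }u,\ \text{bushes of }u)=\sum_{\boldsymbol z}\wt(\boldsymbol z)\,\E\big[F(\boldsymbol z,\ \text{bushes along }\boldsymbol z)\big],
\end{equation}
where $\boldsymbol z$ runs over the paths of length $k$ from $o$. It follows by induction on $k$ from $j\,\PP(N=j)=m\,\PP(\hN=j)$. Given the path and the bushes of $u$, the subtree rooted at $u$ has law $\PP_{X_u}$.

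The next definition involves constants $\ell\in\mathbb N$ and $c_0,c_1>0$, which will be fixed in Proposition~\ref{prop:light}.

\begin{definition}\label{def:heavy}
Let a set of levels $I\subset\{\ell,2\ell,\dots\}$ and thresholds $t_k>0$, $k\in I$, be given. Let $x\in S_k$ with $k\in I$.
\begin{itemize}
\item If \eqref{eq:LL} holds, we call $x$ \emph{heavy} if $M(B_x)\ge c_0t_ke^{-\omega k}$, and we put $\pi_k=e^{-\Theta(t_k)}$.
\item If \eqref{eq:LL} fails, we call $x$ \emph{heavy} if some individual at $x$ has at least $t_k$ children, and we put $\pi_k=\PP(\hN\ge t_k)$.
\end{itemize}
No other vertex is heavy. A vertex $y$ is \emph{light} if none of $y_0,\dots,y_{|y|}$ is heavy. We set
\[
\Pi_n=\exp\Big(-c_1\sum_{k\in I,\,k\le n}\pi_k\Big).
\]
\end{definition}

\begin{proposition}[Light vertices]\label{prop:light}
One can choose $\ell,c_0,c_1$ and $C$, independently of $I$ and $(t_k)$, such that, for all $n$ and $y\in S_n$,
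\begin{equation}\label{eq:light1}
\PP(v\in\RR,\ y\text{ is light})\le C^{1+d(v,y)}G(y)\,\Pi_n\qquad\text{for all }v\notin O_y
\end{equation}
and, if \eqref{eq:LL} holds,
\begin{equation}\label{eq:light2}
\E\big[M(B_y);\ y\text{ is light}\big]\le Ce^{-\omega n}G(y)\,\Pi_n .
\end{equation}
\end{proposition}

In the proof, an ancestral line will return to a vertex a geometric number of times. The following lemma shows that this produces the same function $\Theta$ as in the upper tail. Its proof uses the exponential martingale of Cram\'er and Lundberg.

\begin{lemma}\label{lem:geom}
Let $q\in(0,1)$. Let $\hN_1,\hN_2,\dots$ be independent copies of $\hN$, and let $J$ be independent of them with $\PP(J\ge j)=q^j$. There is $c_q>0$ such that
\[
\PP\big(\hN_1+\dots+\hN_J\ge c_qt\big)\ge c_q\,e^{-\Theta(t)}\qquad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
Choose an integer $i$ with $q(3/2)^i\ge1$, and put $b=t/(2i)$ and $\theta=\Theta(t)/t$. If $\PP(\hN>b)\ge e^{-\Theta(t)}/2$, then the event $\{J\ge1,\hN_1>b\}$ already gives the claim.

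Otherwise, the event $\{\hN>b\}$ contributes less than $1/2$ to \eqref{eq:theta}, so $\E[e^{\theta(\hN\wedge b)}]\ge3/2$. By Jensen's inequality, $q\,\E[e^{i\theta(\hN\wedge b)}]\ge1$. Hence $q\,\E[e^{\lambda(\hN\wedge b)}]=1$ for some $\lambda\in(0,i\theta]$. Let $\Sigma_j=\sum_{l\le j}(\hN_l\wedge b)$, and let $\sigma$ be the first $j$ with $\Sigma_j\ge b$. This stopping time is bounded, and $\Sigma_\sigma\le2b$. Optional stopping gives
\[
1=\E\big[q^\sigma e^{\lambda\Sigma_\sigma}\big]\le e^{2i\theta b}\,\E[q^\sigma]=e^{\Theta(t)}\,\PP(J\ge\sigma).
\]
On $\{J\ge\sigma\}$, the sum in the statement is at least $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
If $n\le K_1$, then $\Pi_n\ge c$, and both bounds hold without the restriction to light $y$. So let $n>K_1$, in which case $o\in O_y$.

For $k\in I$ with $k\le n$, we say that an individual $u$ \emph{certifies} $y_k$ in the following situation. If \eqref{eq:LL} holds, the limit measures of the bushes of $u$ give $B_{y_k}$ total mass at least $c_0t_ke^{-\omega k}$. If \eqref{eq:LL} fails, a strict ancestor of $u$ sits at $y_k$ and has at least $t_k$ children. In either case, $y_k$ is then heavy. Let $\mathcal L$ be the set of individuals that are the first in their line of descent to lie outside $O_y$ and that certify no $y_k$. We will prove that
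\begin{equation}\label{eq:line}
\E\sum_{u\in\mathcal L}G(X_u,y)\le C\,G(y)\,\Pi_n .
\end{equation}

\emph{Step 1: \eqref{eq:line} suffices.} If $y$ is light, then every individual outside $O_y$ belongs to the subtree of some $u\in\mathcal L$. The left-hand side of \eqref{eq:light1} is therefore at most $\E\sum_{u\in\mathcal L}G(X_u,v)$, and Harnack's inequality gives \eqref{eq:light1}. For the same reason,
\[
\E\big[M_k(B_y);\ y\text{ is light}\big]\le\E\sum_{u\in\mathcal L}\nu_{X_u}(B_y)+\E\sum_{u\in\T_k:\,X_u\in O_y}\nu_{X_u}(B_y).
\]
Every $u\in\mathcal L$ lies within distance $L$ of $O_y$, so Lemma~\ref{lem:f}(b) applies to the first sum. The second term tends to zero by \eqref{eq:stay}. Letting $k\to\infty$ gives \eqref{eq:light2}.

\emph{Step 2: the bridge.} Under $\widehat\PP$, let $(Z_i)$ be the Markov chain started at $o$ with transition probabilities
\[
m\,p(z,z')\,G(z',y)/G(z,y),
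\]
and attach bushes along its path. These probabilities sum to one except at $y$, where the defect is the probability of being killed. The chain is alive at time $k$ with probability $\sum_{j\ge k}m^jp_j(o,y)/G(y)$, which tends to zero. It therefore ends at $y$.

Let $\tau_k$ be the first time $i$ with $(Z_i|y)\ge k$. Then $k\le(Z_{\tau_k}|y)\le k+L$, and $\tau=\tau_{n-K_1}$ is the exit time from $O_y$. A path $\boldsymbol z$ from $o$ to $z$ is an initial piece of the chain with probability $\wt(\boldsymbol z)G(z,y)/G(y)$. By \eqref{eq:m21},
\begin{equation}\label{eq:bridge}
\E\sum_{u\in\mathcal L}G(X_u,y)=G(y)\,\widehat\PP(\text{the path and bushes up to time $\tau$ certify no }y_k).
\end{equation}

\emph{Step 3: visits to the geodesic.} Started at $z$, the chain visits $y_k$ with probability
\[
h_k(z)=\frac{G(z,y_k)\,G(y_k,y)}{G(o)\,G(z,y)} .
\]
If $k\le(z|y)\le k+L$, then $(z|y)_{y_k}\le L+\eta$ by \eqref{eq:base} and \eqref{eq:geod}. So (G1) gives $h_k(z)\ge2c_2$ for some constant $c_2>0$.

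If instead $(z|y)\ge k+\ell$, then $(z|y_k)_{y_{k+\ell}}\le\eta$. Apply (G1) at $y_{k+\ell}$ to both factors of the numerator, and then use \eqref{eq:harnack}. This gives
\[
h_k(z)\le C\,G(y_k,y_{k+\ell})^2\le Ce^{-2\beta_0\ell},
\]
with $C$ independent of $\ell$. We fix $\ell>L$ so large that this is at most $c_2$.

Let $\mathcal G_k$ be generated by the chain up to time $\tau_k$ and by the bushes attached strictly before $\tau_k$. We have shown the following for $k\le n-K_1-\ell$: given $\mathcal G_k$, the chain visits $y_k$ during $[\tau_k,\tau_{k+\ell})$ with probability at least $c_2$.

\emph{Step 4: certifying one vertex.} Let $k\in I$ with $k\le n-K_1-\ell$. Let $E_k\in\mathcal G_{k+\ell}$ be the event that the part of the construction belonging to the times in $[\tau_k,\tau_{k+\ell})$ already certifies $y_k$. We claim that
\begin{equation}\label{eq:success}
\widehat\PP(E_k\,|\,\mathcal G_k)\ge c_1\pi_k .
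\end{equation}
If \eqref{eq:LL} fails, this is immediate from Step~3. So assume \eqref{eq:LL}, and fix $g\ne o$ with $p(g)>0$. From $y_k$, the chain makes the round trip $y_k\to y_kg\to y_k$ with probability $q_0=m^2p(g)^2$. After its first visit to $y_k$ in $[\tau_k,\tau_{k+\ell})$, it thus makes at least $j$ consecutive round trips with probability $q_0^j$. They all take place before $\tau_{k+\ell}$, since $\ell>L$.

Let $Y_j$ be $e^{\omega k}$ times the mass given to $B_{y_k}$ by the bushes attached at the start of the $j$th round trip. Given the chain, these variables are independent, with a common law that does not depend on the chain. By Proposition~\ref{prop:M}(b), each bush contributes at least $c$ with probability at least $c$. If there are $i-1\ge1$ bushes, then with probability at least $c/2$, a fraction $c/2$ or more of them do so, and then $Y_j\ge c^2i/4$. Since $m>1$, we have $\PP(\hN\ge2)>0$. Hence there is $c_3\in(0,1)$ with
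\[
\widehat\PP(Y_j\ge c_3s)\ge c_3\,\PP(\hN\ge s)\qquad\text{for all }s>0 .
\]
In other words, $Y_j$ stochastically dominates $c_3\epsilon_j\hN_j$, where $\epsilon_j$ is a Bernoulli variable with parameter $c_3$, independent of $\hN_j$. Keep only the round trips before the first $j$ with $\epsilon_j=0$. We see that $\sum_jY_j$ dominates $c_3(\hN_1+\dots+\hN_J)$, with $J$ as in Lemma~\ref{lem:geom} and $q=c_3q_0$. That lemma gives \eqref{eq:success} with $c_0=c_3c_q$ and $c_1=c_2c_q$.

The levels in $I$ are at least $\ell$ apart. Successive conditioning therefore bounds the probability in \eqref{eq:bridge} by the product of $1-c_1\pi_k$ over $k\in I$ with $k\le n-K_1-\ell$. Only boundedly many levels up to $n$ are missing from this product, so it is at most $C\,\Pi_n$. This proves \eqref{eq:line}.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}[Upper bound]\label{prop:upper}
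Let $\varphi$ be admissible.
\begin{itemize}
\item[(a)] If \eqref{eq:LL} fails, then $\HH^\varphi(\Lambda)=0$ almost surely.
\item[(b)] Assume \eqref{eq:LL}, and let $\kappa>0$ be such that $\sum_ne^{-\Theta(\kappa\psi(n))}=\infty$. Then, almost surely,
\[
\HH^\varphi(\Lambda\cap A)\le C\kappa^{-1}M(A)\qquad\text{for all Borel sets }A .
\]
\end{itemize}
\end{proposition}

We first need to know that the range stays close to every ray that ends in $\Lambda$. This is a uniform version of the logarithmic tracking theorem of \cite{DWY}, and we include a proof.

\begin{lemma}\label{lem:track}
There is $C_2$ such that, almost surely, for all large $n$ and all $\xi\in\Lambda$, some $v\in\RR\setminus O_{\xi_n}$ satisfies $d(v,\xi_n)\le C_2\log n$.
\end{lemma}

\begin{proof}
Put $\Delta=\eta+1$ and $r_n=\lceil2\varepsilon_0^{-1}\log n\rceil$. Let $|z|,|z'|\le n+\Delta$ with $(z|z')<n-b\log n$, where $b$ is a large constant. For large $n$, a geodesic from $z$ to $z'$ then contains a vertex of length at most $n-L-r_n$. A path within $\{x:|x|>n-L\}$ avoids the ball of radius $r_n$ around that vertex. By (G4), the probability that some line of descent runs from $z$ to $z'$ within this set is at most $G(z)2^{-n^2}$. There are at most $C^n$ pairs $z,z'$. By the Borel--Cantelli lemma, almost surely no such line of descent exists for large $n$.

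Take an individual at some $w\in\RR$, and let $z^{(n)}$ be the last point of its path in $\{x:|x|\le n\}$. Thus $z^{(n)}=w$ for $n\ge|w|$. If $n<|w|$, the path stays in $\{x:|x|>n-L\}$ from $z^{(n)}$ onwards. Hence $(z^{(n)}|z^{(n+\Delta)})\ge n-b\log n$ for all large $n<|w|$, where the meaning of `large' does not depend on $w$. Repeated use of \eqref{eq:hyp} gives, for such $n$,
\[
(z^{(n)}|w)\ge\min_{i\ge0}\big\{n+i\Delta-b\log(n+i\Delta)-(i+1)\eta\big\}\ge n-b\log n-\eta .
\]

Now let $\xi\in\Lambda$ and $n'=n+\lceil2b\log n\rceil$. Choose $w\in\RR$ with $|w|>n'$ and $(w|\xi)\ge n$, and put $v=z^{(n')}$. For large $n$, we have $(v|w)\ge n$, and so $(v|\xi_n)\ge n-2\eta$ by \eqref{eq:hyp}. Therefore $v\notin O_{\xi_n}$ and $d(v,\xi_n)\le n'-n+4\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By \eqref{eq:gauge} and the monotonicity of $\psi$,
\begin{equation}\label{eq:cost}
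\varphi(6D_0e^{-ak})\le Ce^{-\omega k}\psi(k)\qquad\text{for large }k .
\end{equation}
Given levels and thresholds, let $\mathcal U_n$ be the set of light $y\in S_n$ for which some $v\in\RR\setminus O_y$ satisfies $d(v,y)\le C_2\log n$. By Lemma~\ref{lem:track}, almost surely for all large $n$, the balls $B_y$ with $y\in\mathcal U_n$ cover all $\xi\in\Lambda$ for which $\xi_n$ is light. Sum \eqref{eq:light1} over $v$ and $y$, and use Lemma~\ref{lem:green}(a). This gives a constant $C_3$ such that, for large $n$,
\begin{equation}\label{eq:rest}
\E\sum_{y\in\mathcal U_n}\varphi(\diam B_y)\le n^{C_3}\psi(n)\,\Pi_n .
\end{equation}

(a) Since $\psi$ is doubling, there is $b>0$ with $\psi(n)\le n^{b-2}$ for large $n$. Since \eqref{eq:LL} fails, $\PP(\hN\ge n^b)\ge n^{-1/2}$ for infinitely many $n$. For such an $n$, let $I$ consist of the multiples of $\ell$ in $[n/2,n]$, and put $t_k=n^b$. Then $\Pi_n\le e^{-c\sqrt n}$ for large $n$, and a vertex $x$ is heavy with probability at most $G(x)\,m\,n^{-b}$.

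Take the balls $B_x$ with $x$ heavy, together with the balls $B_y$ with $y\in\mathcal U_n$. They cover $\Lambda$ once $n$ is large. By \eqref{eq:cost} and \eqref{eq:rest}, their expected cost is at most
\[
Cn^{1-b}\psi(n)+n^{C_3}\psi(n)e^{-c\sqrt n},
\]
which tends to zero. Fatou's lemma gives $\HH^\varphi(\Lambda)=0$.

(b) The natural thresholds are $t_k=\kappa\psi(k)$. If the series diverges slowly, however, they do not make \eqref{eq:rest} small. We therefore lower the thresholds in stages.

\emph{Step 1: levels and thresholds.} The function $\chi(s)=e^{-\Theta(\kappa\psi(s))}$ is nonincreasing, takes values in $(0,1)$, and has infinite integral. Let $Q$ be a large integer. Define $Q=s_0<s_1<\cdots$ by
\[
\int_{s_j}^{s_{j+1}}\chi(s)\,\mathrm ds=2^{-j}\ell\,(Q+1).
\]
The right-hand side is summable, so $s_j$ increases to a \emph{finite} limit $s_\infty$. Let $I_j$ be the set of multiples of $\ell$ in $(2^js_j,2^js_{j+1}]$. These sets are disjoint and ordered increasingly. Put
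\[
I=\bigcup_{j\ge0}I_j,\qquad t_k=D^{-j}\kappa\,\psi(k)\quad(k\in I_j),\qquad n_j=\lfloor2^js_{j+1}\rfloor .
\]
For $k\in I_j$, the doubling property gives $t_k\le\kappa\psi(2^{-j}k)$, and so $\pi_k\ge\chi(2^{-j}k)$. Consequently,
\[
\sum_{k\in I_j}\pi_k\ge\frac1\ell\int_{2^js_j}^{2^js_{j+1}}\chi(2^{-j}s)\,\mathrm ds-1=Q,
\]
and hence
\begin{equation}\label{eq:Pi}
\Pi_{n_j}\le e^{-c_1Q(j+1)} .
\end{equation}

\emph{Step 2: the exceptional set.} Let $\Lambda_*$ be the set of $\xi\in\Lambda$ for which no $\xi_k$ is heavy. For large $j$, it is covered by the balls $B_y$ with $y\in\mathcal U_{n_j}$. Since $n_j\le2^js_\infty$, \eqref{eq:rest} and \eqref{eq:Pi} bound the expected cost of these balls by
\[
(2^js_\infty)^{C_3}\,D^j\psi(s_\infty)\,e^{-c_1Qj}.
\]
This tends to zero as $j\to\infty$, provided that $e^{c_1Q}>2^{C_3}D$. For such $Q$, Fatou's lemma gives $\HH^\varphi(\Lambda_*)=0$ almost surely.

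\emph{Step 3: the heavy balls.} Let $\mathcal K_j$ be the set of heavy $x$ with $|x|\in I_j$ whose predecessor is light. Every $\xi\in\Lambda\setminus\Lambda_*$ lies in $B_x$, where $x$ is the first heavy vertex of its ray, and this $x$ belongs to some $\mathcal K_j$.

Let $\mathcal K\subset\mathcal K_j$. By Vitali's covering lemma, the finite family $(B_x)_{x\in\mathcal K}$ has a disjoint subfamily whose balls, with radii tripled, cover its union. By \eqref{eq:cost} and Definition~\ref{def:heavy}, the tripled ball of $x$ costs at most $CD^j\kappa^{-1}M(B_x)$. With $r=6D_0e^{-aQ}$, we obtain
\begin{equation}\label{eq:vitali}
\HH^\varphi_r\Big(\bigcup_{x\in\mathcal K}B_x\Big)\le CD^j\kappa^{-1}M\Big(\bigcup_{x\in\mathcal K}B_x\Big).
\end{equation}

Let $F\subset\partial\Gamma$ be closed, and let $F^r$ be its closed $r$-neighbourhood. For $j=0$, we apply \eqref{eq:vitali} to the balls that meet $F$; they lie in $F^r$. For $j\ge1$, we apply it to all of $\mathcal K_j$. By (B1), each of these balls lies in $B_y$ for a light vertex $y\in S_{n_{j-1}}$. Together with Step~2, this gives
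\[
\HH^\varphi_r(\Lambda\cap F)\le C\kappa^{-1}\big(M(F^r)+\Upsilon_Q\big),\qquad
\Upsilon_Q=\sum_{j\ge1}D^j\sum_{y\in S_{n_{j-1}}}M(B_y)\mathbf 1_{\{y\text{ is light}\}} .
\]
The variable $\Upsilon_Q$ does not depend on $F$. By \eqref{eq:light2}, Lemma~\ref{lem:green}(a) and \eqref{eq:Pi},
\[
\E[\Upsilon_Q]\le C\sum_{j\ge1}\big(De^{-c_1Q}\big)^j\underset{Q\to\infty}{\longrightarrow}0 .
\]
Let $Q\to\infty$ along a sequence for which $\Upsilon_Q\to0$ almost surely. Then $r\to0$, and we get $\HH^\varphi(\Lambda\cap F)\le C\kappa^{-1}M(F)$ for all closed $F$ simultaneously. In particular, $\HH^\varphi(\Lambda\cap\cdot)$ is a finite Borel measure on a compact metric space. Inner regularity extends the inequality to all Borel sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series that defines $\kappa_\varphi$ converges for $\kappa>\kappa_\varphi$ and diverges for $\kappa<\kappa_\varphi$. If $\kappa_\varphi=\infty$, then (i) follows from Proposition~\ref{prop:upper}(a), or from Proposition~\ref{prop:upper}(b) with $\kappa\to\infty$.

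If $\kappa_\varphi<\infty$, then \eqref{eq:LL} holds by Proposition~\ref{prop:lower}, and $\supp M=\Lambda$ by Proposition~\ref{prop:M}(c). Letting $\kappa\downarrow\kappa_\varphi$ along a sequence in Proposition~\ref{prop:lower} gives (iii) and the lower bound in (ii). Letting $\kappa\uparrow\kappa_\varphi$ in Proposition~\ref{prop:upper}(b) gives the upper bound in (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMW} E.~Baake, F.~Cordero, S.-M.~Mellis, and V.~Wachtel. Critical multitype branching: a functional limit theorem and ancestral processes. arXiv preprint, 2025.

\bibitem{BP} I.~Benjamini and Y.~Peres. Markov chains indexed by trees. \emph{Ann. Probab.}, 22:219--243, 1994.

\bibitem{CGM} E.~Candellero, L.~A. Gilch, and S.~M\"uller. Branching random walks on free products of groups. \emph{Proc. Lond. Math. Soc.}, 104:1085--1120, 2012.

\bibitem{CH} E.~Candellero and T.~Hutchcroft. On the boundary at infinity for branching random walk. arXiv:2205.15287.

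\bibitem{Duq} T.~Duquesne. An elementary proof of Hawkes's conjecture on Galton--Watson trees. \emph{Electron. Commun. Probab.}, 14:151--164, 2009.

\bibitem{DWY} M.~Dussaule, L.~Wang, and W.~Yang. Branching random walks on relatively hyperbolic groups. arXiv:2211.07213.

\bibitem{GM} N.~Gantert and S.~M\"uller. The critical branching Markov chain is transient. \emph{Markov Process. Related Fields}, 12:805--814, 2006.

\bibitem{GH} \'E.~Ghys and P.~de~la Harpe, editors. \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}. Birkh\"auser, Boston, 1990.

\bibitem{Gou} S.~Gou\"ezel. Local limit theorem for symmetric random walks in Gromov-hyperbolic groups. \emph{J. Amer. Math. Soc.}, 27:893--928, 2014.

\bibitem{GL} S.~Gou\"ezel and S.~P. Lalley. Random walks on co-compact Fuchsian groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:129--173, 2013.

\bibitem{GMW} S.~Graf, R.~D. Mauldin, and S.~C. Williams. The exact Hausdorff dimension in random recursive constructions. \emph{Mem. Amer. Math. Soc.}, 71(381), 1988.

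\bibitem{Haw} J.~Hawkes. Trees generated by a simple branching process. \emph{J. London Math. Soc.}, 24:373--384, 1981.

\bibitem{HL} I.~Hueter and S.~P. Lalley. Anisotropic branching random walks on homogeneous trees. \emph{Probab. Theory Related Fields}, 116:57--88, 2000.

\bibitem{KW} V.~A. Kaimanovich and W.~Woess. Limit distributions of branching Markov chains. arXiv:2205.13615.

\bibitem{KPS} F.~I. Karpelevich, E.~A. Pechersky, and Yu.~M. Suhov. A phase transition for hyperbolic branching processes. \emph{Comm. Math. Phys.}, 195:627--642, 1998.

\bibitem{KLPP} T.~Kurtz, R.~Lyons, R.~Pemantle, and Y.~Peres. A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and Modern Branching Processes}, pages 181--185. Springer, 1997.

\bibitem{Lai} S.~Lai. Two-sided estimates for two-point local time tails of branching random walks: a Green function criterion. arXiv:2611.06561.

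\bibitem{LMW} S.~Lai, H.~Ma, and L.~Wang. Multifractal spectrum of branching random walks on free groups. arXiv:2409.01346.

\bibitem{LS} S.~P. Lalley and T.~Sellke. Hyperbolic branching Brownian motion. \emph{Probab. Theory Related Fields}, 108:171--192, 1997.

\bibitem{Lig} T.~M. Liggett. Branching random walks and contact processes on homogeneous trees. \emph{Probab. Theory Related Fields}, 106:495--519, 1996.

\bibitem{Liu} Q.~Liu. The exact Hausdorff dimension of a branching set. \emph{Probab. Theory Related Fields}, 104:515--538, 1996.

\bibitem{LPP} R.~Lyons, R.~Pemantle, and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, 23:1125--1138, 1995.

\bibitem{RT} C.~A. Rogers and S.~J. Taylor. Functions continuous and singular with respect to a Hausdorff measure. \emph{Mathematika}, 8:1--31, 1961.

\bibitem{SWX} V.~Sidoravicius, L.~Wang, and K.~Xiang. Limit set of branching random walks on hyperbolic groups. \emph{Comm. Pure Appl. Math.}, 76:2765--2803, 2023.

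\bibitem{Wat} T.~Watanabe. Exact Hausdorff measure on the boundary of a Galton--Watson tree. \emph{Ann. Probab.}, 35:1007--1038, 2007.

\end{thebibliography}

\end{document}
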